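# Maximizing Submodular Functions from a Fixed Codebook: Optimal Guarantees by Conditional Sample Means

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper asks how well a nonnegative submodular function can be maximized by a deterministic algorithm whose value queries form one fixed codebook of polynomial size. The best ratio known so far is $1/4-\epsilon$. With a decision rule stated through conditional sample means, as in blind beamforming, we obtain a set, together with a certified lower bound on its value, within a factor $\sqrt2-1-\epsilon$ of the optimum. We also show that no non-adaptive algorithm with subexponentially many queries can estimate the optimal value within a better constant. Hence $\sqrt2-1$ is the exact threshold both for estimation and for certified maximization. When only a set is required, we prove that no deterministic algorithm of this kind reaches $0.452$. This is below the recently announced randomized optimum of about $0.48999$, which therefore cannot be derandomized.

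## I. Introduction

A basic problem in combinatorial optimization is to maximize a nonnegative, not necessarily monotone, submodular function from value queries. Maximum cut and maximum directed cut are special cases. With adaptive queries the optimal ratio is $1/2$ [2], [3], and it is attained deterministically [4]. This work considers the opposite extreme, in which all queries are written into a *codebook* before the function is known and no random bits are available.

Our decision rule shares its form with the blind beamforming method of Ren *et al.* [1], which configures a reflecting surface from one batch of random measurements and decides each element by comparing conditional sample means. A footnote in [1] recommends a codebook in place of random samples. For a worst-case submodular objective, this replacement meets three obstacles:

i. The function may be chosen after the codebook, so concentration inequalities do not apply.

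ii. In a small codebook, the membership of one element is not independent of the others, so its conditional mean may be biased.

iii. The output can be neither rounded at random nor checked by a further query.

Randomized algorithms with few query rounds are well understood. A ratio of $1/2-\epsilon$ was obtained in $\tilde O(1/\epsilon)$ rounds in [5], [6], and [7] shows that the optimal worst-case number of rounds is $\Theta(\log(1/\epsilon))$. For a single round, Feige, Mirrokni and Vondrák [2] achieved $1/3$. Graur, Gupta, Pittu and Svensson [8], and independently Hajiaghayi (see [8]), improved this to $\sqrt2-1$. The authors of [8] also announce a machine-generated proof, checked in Lean, that the randomized one-round optimum is $2(\sqrt{39}-6)\approx0.48999$.

Much less is known without randomness. The deterministic question was raised by Chekuri, Ueltzen and Vondrák [9]. Adamczyk, Ueltzen and Vondrák [10] then gave a polynomial-size family that always contains a $(1/4-\epsilon)$-approximate solution. To our knowledge this is the best deterministic non-adaptive ratio to date. Returning the best queried set cannot beat $1/4$ [2], just as keeping the best sample is suboptimal in [1].

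This paper makes three contributions:

- We show that conditional sample means over a fixed polynomial-size codebook give a certified ratio of $\sqrt2-1-\epsilon$. The new tool is a regularity lemma for submodular functions, which uses [10] as a black box.
- We prove a matching converse for estimating the optimal value.
- We prove that deterministic algorithms cannot reach $0.452$ even when no certificate is required. For this last task we do not find the exact ratio. We narrow its range from $[0.25,\,0.49]$ to $[0.414,\,0.452]$.

Section II states the model. Section III gives the converse and the algorithm. Section IV treats outputs without a certificate, and Section V concludes. The longer proofs are in the appendices.

We write $[n]=\{1,\ldots,n\}$, $x_+=\max\{x,0\}$, and $f(X|Z)=f(X\cup Z)-f(Z)$. The indicator of $X$ is $\mathbf 1_X$ and its complement in $[n]$ is $X^c$. Expectations and sample means are denoted by $\mathbb E$ and $\widehat{\mathbb E}$.

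## II. Problem Model

Let $f:2^{[n]}\to\mathbb R_{\ge0}$ be submodular, that is,

$$f(X|Z)\ge f(X|Z')\quad\text{whenever } Z\subseteq Z' \text{ and } X\cap Z'=\emptyset. \tag{1}$$

Let $M=\max_S f(S)$. A deterministic non-adaptive algorithm fixes a codebook $\mathcal C\subseteq2^{[n]}$ independently of $f$, reads $f(Q)$ for all $Q\in\mathcal C$, and then answers. Its output need not lie in $\mathcal C$. For a ratio $\alpha$ we distinguish three tasks:

- *Estimation:* return $v$ with $\alpha M\le v\le M$.
- *Search:* return $T\subseteq[n]$ with $f(T)\ge\alpha M$.
- *Certified maximization:* return $(T,v)$ with $\alpha M\le v\le f(T)$.

A solution of the third task solves the other two. Let $\alpha_{\rm est}$, $\alpha_{\rm search}$ and $\alpha_{\rm cert}$ be the suprema of the ratios achievable deterministically with $|\mathcal C|$ polynomial in $n$.

## III. Certified Maximization

We first introduce the functions used in both negative results. They follow the hidden-bipartition idea of [2]. Let $n$ be even and $|A|=n/2$. Put $c_i=1$ on $A$ and $c_i=-1$ on $A^c$. For $0<\beta\le1/2$ and small $\eta>0$, define

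$$\mu(S)=\frac{|S|}{n},\qquad c(S)=\frac1n\sum_{i\in S}c_i,$$

$$V=\mu(1-\mu)+\beta c,\qquad f_\pm=V\pm(c-\eta)_+^2. \tag{2}$$

The same formulas define continuously differentiable, piecewise quadratic functions on $[0,1]^n$. Their second derivatives are $-2/n^2$ or $(-2\pm2c_ic_j)/n^2$, so $V$ and $f_\pm$ are submodular. Since $|c|\le\min\{\mu,1-\mu\}\le1/2$, we have $\mu(1-\mu)\ge|c|/2$, so they are also nonnegative.

If $A$ is uniformly random, Hoeffding's inequality for sampling without replacement [15] gives, for every fixed $s\in[-1,1]^n$,

$$\mathbb P\Big\{\frac1n\sum_i s_ic_i>\eta\Big\}\le e^{-n\eta^2/4}. \tag{3}$$

**Proposition 1 (Converse).** For every $\epsilon>0$ there is $\kappa>0$ such that the following holds for all large even $n$. No non-adaptive algorithm with at most $e^{\kappa n}$ queries, even a randomized one, solves estimation with ratio $\sqrt2-1+\epsilon$ and success probability $2/3$.

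*Proof:* Take $\beta=\sqrt2-1$ and a random $A$. Then

$$\max f_+\ge f_+(A)\ge\frac{1+\beta}{2}-\eta,\qquad \max f_-\le\frac{1+\beta^2}{4}+\eta.$$

Because $(1+\beta^2)/(2+2\beta)=\sqrt2-1$, no estimate is correct for both functions once $\eta$ is small. Let $\kappa=\eta^2/8$. By (3), with probability $1-o(1)$ every query has $c(Q)\le\eta$, and the two functions then give identical answers. The two success probabilities thus sum to at most $1+o(1)$. ∎

### A. Two Existing Methods

*1) Best codeword:* One can query a suitable family and keep its best member. We use the following result only with the constant $1/5$.

**Theorem 1 ([10]).** For every fixed $\epsilon>0$ there are families $\mathcal U\subseteq2^{[n]}$, of size polynomial in $n$, such that every nonnegative submodular $g$ on $[n]$ satisfies

$$\max_{X\in\mathcal U}g(X)\ge(1/4-\epsilon)\max_{X\subseteq[n]}g(X).$$

From now on, $\mathcal U$ is such a family with ratio $1/5$.

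*2) Positive prefix marginals:* Order the elements and let $P_i$ be the set of predecessors of $i$. By (1), every set $T$ satisfies

$$f(T)\ge f(\emptyset)+\sum_{i\in T}f(\{i\}|P_i). \tag{4}$$

The method of [11] keeps the elements with positive terms. For a uniformly random order it has ratio $\sqrt2-1$ [8]. That analysis needs the arrival time of each element to be independent of all the others.

### B. Proposed Codebook Conditional Sample Mean Method

We group the elements into a constant number of blocks and query all combinations of blocks. The blocks are then exactly independent, and any bias comes from interactions inside a block. The family $\mathcal U$ serves to split blocks until these interactions are small.

Fix $0<\epsilon<1$ and let $K=\lceil250/\epsilon^2\rceil$. Call a partition $\mathcal P$ of $[n]$ *admissible* if its blocks are the nonempty cells of the Venn diagram of at most $K$ members of $\mathcal U$. It has $m\le2^K$ blocks.

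For $i$ in a block $B$, let $B_{<i}=\{j\in B:j<i\}$. For $0\le k<m$, let $\mathcal Q_{ik}$ consist of the sets

$$Z\cup B_{<i}\qquad\text{and}\qquad Z\cup B_{<i}\cup\{i\},$$

where $Z$ ranges over the unions of $k$ blocks other than $B$. We compare two conditional sample means:

$$\widehat J_{ik}=\widehat{\mathbb E}\big[f(Q)\,\big|\,Q\in\mathcal Q_{ik},\,i\in Q\big]-\widehat{\mathbb E}\big[f(Q)\,\big|\,Q\in\mathcal Q_{ik},\,i\notin Q\big]. \tag{5}$$

An order $\pi$ of the blocks, with the natural order inside each block, orders $[n]$. Let $k_\pi(i)$ be the number of blocks before the block of $i$, and let $P_i^\pi$ be the set of predecessors of $i$. Define

$$T_\pi=\{i:\widehat J_{i,k_\pi(i)}>0\},\qquad v_\pi=f(\emptyset)+\sum_{i\in T_\pi}f(\{i\}|P^\pi_i). \tag{6}$$

Every function value in (6) is the value of a codeword.

---

**Algorithm 1: Codebook Conditional Sample Mean**

1. In one batch, query the sets in $\mathcal Q_{ik}$ for all admissible $\mathcal P$ and all $i,k$.
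2. For each admissible $\mathcal P$, compute all $\widehat J_{ik}$ by (5).
3. For each admissible $\mathcal P$ and each order $\pi$ of its blocks, compute $(T_\pi,v_\pi)$ by (6).
4. Output the pair $(T,v)$ with the largest $v$.

---

**Theorem 2.** Algorithm 1 makes at most $C_\epsilon\, n^{O(1/\epsilon^2)}$ queries, where $C_\epsilon$ depends only on $\epsilon$. For every nonnegative submodular $f$, its output satisfies

$$f(T)\ge v\ge(\sqrt2-1-\epsilon)M.$$

*Proof:* Given in Appendix A. ∎

Together with Proposition 1, this determines two of the three thresholds.

**Corollary 1.** $\alpha_{\rm cert}=\alpha_{\rm est}=\sqrt2-1$.

**Remark 1.** Theorem 1 is never applied to $f$ itself. It is applied to an auxiliary function that measures the interaction inside blocks. This is why its constant affects only the size of the codebook and not the final ratio.

**Remark 2.** Given $\mathcal U$, the running time is polynomial for fixed $\epsilon$. Our bound on $C_\epsilon$ is doubly exponential in $1/\epsilon^2$, so we make no claim of practical efficiency.

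## IV. Maximization Without a Certificate

Proposition 1 does not limit search, since one set may be good for both $f_+$ and $f_-$. Randomized algorithms do exceed $\sqrt2-1$ for search, according to the result announced in [8]. Deterministic algorithms can gain much less.

**Theorem 3.** There is $\kappa>0$ such that the following holds for all large even $n$. For every deterministic non-adaptive algorithm with at most $e^{\kappa n}$ queries, there is a nonnegative submodular $f$ on which the output satisfies $f(T)<0.452\,M$.

*Proof:* Given in Appendix B. ∎

**Corollary 2.** $\sqrt2-1\le\alpha_{\rm search}\le0.452$.

**Remark 3.** The adversary answers according to $V$, up to a small additive constant, and waits for $T$. It then finds a part of $A\cap T$ and a part of $A^c\setminus T$ that look alike to every codeword, and it rewires a directed cut function on these parts. The rewiring depends on $T$, so it is not available against a randomized algorithm.

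## V. Conclusion

Conditional sample means remain informative when random samples are replaced by a fixed codebook built from block partitions. They raise the deterministic non-adaptive ratio from $1/4$ to $\sqrt2-1$, which is optimal for estimation and for certified maximization. For search, the deterministic ratio is strictly below the randomized optimum announced in [8], in contrast to the adaptive setting. Its exact value within $[\sqrt2-1,\,0.452]$ remains open.

## Appendix A: Proof of Theorem 2

There are at most $(|\mathcal U|+1)^K$ admissible partitions, and each needs at most $2n\cdot2^{2^K}$ queries. This gives the query bound. The inequality $f(T)\ge v$ is (4). It remains to bound $v$ from below, and we may assume $M>0$.

Given a partition $\mathcal P$, assign independent uniform times $U_B\in[0,1]$ to its blocks. This randomness is used only in the analysis. Let $S_t$ be the union of the blocks with $U_B\le t$, and let $h(t)=\mathbb E f(S_t)$. Then

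$$h'(t)=\sum_{B\in\mathcal P}\mathbb E f(B|S_t\setminus B). \tag{7}$$

By (1), $h'$ is nonincreasing. Since $0\le h\le M$, it follows that $|h'|\le5M$ on $[1/5,4/5]$.

For $X\subseteq[n]$ and $Z\subseteq B^c$, define

$$I_B(X|Z)=f(B\cap X|Z)+f(B\setminus X|Z)-f(B|Z).$$

This quantity is nonnegative by (1). It is submodular in $X$, because each of its first two terms is. With $t_0=1-1/\sqrt2$ and $t_1=1/\sqrt2$, put

$$e_X(t)=\sum_{B\in\mathcal P}\mathbb E\, I_B(X|S_t\setminus B),\qquad D(X)=\int_{t_0}^{t_1}e_X(t)\,dt.$$

Thus $D$ is a nonnegative submodular function on $[n]$.

### A. Existence of a Regular Partition

**Lemma 1.** Split every block $B$ of $\mathcal P$ into $B\cap X$ and $B\setminus X$. Let $\tilde h$ be the function $h$ of the new partition. If $0<\eta\le t(1-t)$, then

$$\tilde h(t)\ge\frac{h(t-\eta)+h(t+\eta)}2+\frac12\int_{t-\eta}^{t+\eta}e_X(s)\,ds. \tag{8}$$

*Proof:* Build a random set $R$ as follows. If $U_B\le t-\eta$, include $B$. If $t-\eta<U_B\le t+\eta$, include either $B\cap X$ or $B\setminus X$ according to an independent fair coin.

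Each block then contributes $B$, $B\cap X$, $B\setminus X$ or nothing, with respective probabilities

$$(t-\theta,\ \theta,\ \theta,\ 1-t-\theta),\qquad\theta=\eta.$$

The random set that defines $\tilde h(t)$ has the same form with $\theta=t(1-t)$. Raising $\theta$ for one block changes the expected value of $f$ by a nonnegative multiple of an expectation of $I_B$. Hence $\tilde h(t)\ge\mathbb E f(R)$.

Now add the partial blocks to $S_{t-\eta}$ in the order of their times. By (1), the gain of each is at least its gain over the union of all earlier *full* blocks. Therefore

$$\mathbb E f(R)\ge h(t-\eta)+\frac12\int_{t-\eta}^{t+\eta}\sum_B\mathbb E\big[f(B\cap X|S_s\setminus B)+f(B\setminus X|S_s\setminus B)\big]ds.$$

By (7), the integrand equals $h'(s)+e_X(s)$, which gives (8). ∎

The next proof is an increment argument in the style of the weak regularity lemma [12].

**Lemma 2.** Some admissible partition satisfies $D(X)\le\epsilon M$ for all $X\subseteq[n]$.

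*Proof:* Let $\Phi(\mathcal P)=\int_{1/4}^{3/4}h(t)\,dt\in[0,M/2]$, and start from the partition with one block. If $\max_X D(X)>\epsilon M$, then Theorem 1 applied to $D$ gives $X\in\mathcal U$ with $D(X)>\epsilon M/5$. Split all blocks by $X$.

Take $\eta=\epsilon/50$ and write $\Delta(s)=h(s)-h(s-\eta)$. The bound on $h'$ gives

$$\int_{1/4}^{3/4}\big[h(t+\eta)-2h(t)+h(t-\eta)\big]dt=\int_{3/4}^{3/4+\eta}\Delta(s)\,ds-\int_{1/4}^{1/4+\eta}\Delta(s)\,ds\ge-10\eta^2M.$$

Also, $[t_0,t_1]\subseteq[1/4+\eta,\,3/4-\eta]$ and $e_X\ge0$. Integrating (8) over $[1/4,3/4]$ therefore shows that $\Phi$ increases by at least

$$\eta D(X)-5\eta^2M>\epsilon^2M/500.$$

The process must stop after at most $250/\epsilon^2$ splits, so its last partition is admissible. ∎

### B. Performance on a Regular Partition

Fix the partition of Lemma 2 and a set $O$ with $f(O)=M$. For $i\in B$, put

$$\gamma_i(Z)=f(\{i\}|Z\cup B_{<i}),\qquad g_i(t)=\mathbb E\,\gamma_i(S_t\setminus B),\qquad G(t)=\sum_{i\in O}g_i(t).$$

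The $\gamma_i(Z)$ sum to $f(B|Z)$ over $i\in B$, so $\sum_i g_i=h'$. By (5),

$$g_i(t)=\sum_{k=0}^{m-1}\binom{m-1}{k}t^k(1-t)^{m-1-k}\,\widehat J_{ik},$$

and each coefficient integrates to $1/m$ over $[0,1]$.

For a uniformly random $\pi$, the number $k_\pi(i)$ is uniform on $\{0,\ldots,m-1\}$. Given this number, the preceding blocks form a uniform subset of that size. Consequently,

$$v\ge\mathbb E\,v_\pi=f(\emptyset)+\frac1m\sum_{i,k}(\widehat J_{ik})_+\ge h(0)+\int_0^1\sum_i g_i(t)_+\,dt\ge h(t_0)+\int_{t_0}^{t_1}G(t)\,dt. \tag{9}$$

The last step bounds the integrand by $h'$ on $[0,t_0]$, by $G$ on $[t_0,t_1]$, and by $0$ afterwards.

The rest adapts the addition and deletion bounds of [8] to blocks. By (1), $\sum_{i\in B\setminus O}\gamma_i(Z)\le f(B\setminus O|Z)$. This inequality can be rewritten in two ways:

$$f(B\cap O|Z)\le\sum_{i\in B\cap O}\gamma_i(Z)+I_B(O|Z), \tag{10}$$

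$$f\big(B\setminus O\,\big|\,Z\cup(B\cap O)\big)\ge\sum_{i\in B\setminus O}\gamma_i(Z)-I_B(O|Z). \tag{11}$$

Again by (1),

$$f(S_t\cup O)-f(S_t)\le\sum_{B:\,U_B>t}f(B\cap O|S_t\setminus B),$$

$$f(S_t)-f(S_t\cap O)\ge\sum_{B:\,U_B\le t}f\big(B\setminus O\,\big|\,(S_t\setminus B)\cup(B\cap O)\big).$$

We use the sampling lemma of [2]: if $g$ is submodular and a random $R\subseteq Y$ contains each element of $Y$ with probability $t$, not necessarily independently, then $\mathbb E g(R)\ge(1-t)g(\emptyset)+t\,g(Y)$. It gives $\mathbb E f(S_t\cup O)\ge(1-t)M$ and $\mathbb E f(S_t\cap O)\ge tM$.

Since $U_B$ is independent of $S_t\setminus B$, taking expectations and applying (10) and (11) yields

$$(1-t)M-h\le(1-t)(G+e_O),\qquad h-tM\ge t\,(h'-G-e_O).$$

Equivalently,

$$G\ge M-e_O-\frac{h}{1-t},\qquad G\ge M-e_O+h'-\frac ht. \tag{12}$$

As in [8], we combine these bounds so that the terms in $h$ telescope. Let

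$$r(t)=\frac{1-2t^2}{4t(1-t)},\qquad\text{so that}\qquad 1-r(t)=\frac{1-2(1-t)^2}{4t(1-t)}.$$

On $[t_0,t_1]$ we have $0\le r\le1$, with $r(t_0)=1$ and $r(t_1)=0$. Differentiating $t(1-t)r=(1-2t^2)/4$ gives $r'=-r/t-(1-r)/(1-t)$.

Weighting the two bounds in (12) by $1-r$ and $r$, we obtain $G\ge M-e_O+(rh)'$. Substitution into (9) gives

$$v\ge(t_1-t_0)M-D(O)\ge(\sqrt2-1-\epsilon)M.\qquad ∎$$

## Appendix B: Proof of Theorem 3

Set $\beta=1/5$, $\alpha=0.452$ and $\delta=10^{-5}$. The constant $\eta>0$ is chosen sufficiently small, and the constants in $O(\eta)$ are absolute. We may assume $[n]\in\mathcal C$.

### A. Two Lemmas

The first lemma uses the logarithmic cutoff of Vondrák [13]. Let $q(y)=y_1^2-y_2^2+y_3^2$ on $\mathbb R^3$.

**Lemma 3.** There is a smooth function $\tilde q$ that vanishes near the origin and satisfies $|\tilde q-q|\le\delta$ on $[-1,1]^3$. Moreover, if $a,a'\in[-1,1]^3$ and $a^{\mathsf T}(\nabla^2q)a'\le2$, then $a^{\mathsf T}(\nabla^2\tilde q)a'\le2$ everywhere.

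*Proof:* Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $0<\tau<1$, set

$$\chi(y)=\chi_0\big(\tau\ln(\|y\|^2/\delta)\big),\qquad\tilde q=(1-\delta/3)\chi q,$$

with $\chi(0)=0$. Then $\tilde q$ vanishes near the origin. If $\|y\|^2\le\delta$, then $|\tilde q-q|\le|q|\le\delta$. Otherwise $\chi=1$, and $|\tilde q-q|=\delta|q|/3\le\delta$ on the cube.

We have $\|\nabla\chi\|=O(\tau/\|y\|)$ and $\|\nabla^2\chi\|=O(\tau/\|y\|^2)$. Hence $\nabla^2\tilde q=(1-\delta/3)\chi\nabla^2q+O(\tau)$ uniformly. The bilinear form is thus at most $2(1-\delta/3)+O(\tau)$, which is at most $2$ for small $\tau$. ∎

The second lemma combines minimax with sampling, as in the proof of the dense model theorem [14].

**Lemma 4.** For every $\eta>0$ there is $\kappa>0$ with the following property. If $n$ is large and even and $|\mathcal C|\le e^{\kappa n}$, then some $A$ with $|A|=n/2$ satisfies:

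(a) $|c(Q)|\le\eta$ for all $Q\in\mathcal C$.

(b) For every $T$ and every $0\le\omega\le2c(T)$, there are a set $W\subseteq(A\cap T)\cup(A^c\setminus T)$ and signs $\sigma_i\in\{\pm1\}$, $i\in W$, such that $|W|/n=\omega+O(\eta)$ and, for all $Q\in\mathcal C$,

$$\frac1n\sum_{i\in Q\cap W}c_i=O(\eta),\qquad\frac1n\sum_{i\in Q\cap W}\sigma_i=O(\eta),\qquad\frac1n\sum_{i\in Q\cap W}\sigma_ic_i=O(\eta). \tag{13}$$

*Proof:* Let $k=\lceil\eta^{-2}\rceil$. Apply (3) to every $\pm1$ vector that is constant on the Venn cells of some $k$ codewords. There are at most $|\mathcal C|^k2^{2^k}$ such vectors. For small $\kappa$, a union bound gives a set $A$ such that the cells $E$ of any $k$ codewords satisfy

$$\sum_E|c(E)|\le\eta. \tag{14}$$

This implies (a).

For (b), let $\mathcal K$ be the set of $\phi\in[0,1]^n$ that are supported on $(A\cap T)\cup(A^c\setminus T)$ and have mean at least $2c(T)-2\eta$. Consider any $\psi$ in the convex hull of $\{\pm\mathbf 1_Q:Q\in\mathcal C\}$. Averaging $k$ independent samples from this convex combination shows that some average $\psi'$ of $k$ signed codeword indicators satisfies $\|\psi-\psi'\|_1\le\eta n$.

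In each cell $E$ of these $k$ codewords, select equally many elements from $E\cap A\cap T$ and from $(E\cap A^c)\setminus T$, as many as possible. The two sets have sizes at least $n\,c(E\cap T)$ and $n\,[c(E\cap T)-c(E)]$, respectively. By (14), the indicator $\phi$ of all selected elements lies in $\mathcal K$. Since $\psi'$ is constant on each cell, $\sum_i\psi'_ic_i\phi_i=0$, and so $\sum_i\psi_ic_i\phi_i\le\eta n$.

By the minimax theorem, one $\phi\in\mathcal K$ satisfies this bound for all $\psi$ simultaneously. In particular, $|\sum_{i\in Q}c_i\phi_i|\le\eta n$ for every $Q\in\mathcal C$. Scaling $\phi$ down if necessary, we bring its mean within $2\eta$ of $\omega$.

Finally, put each $i$ into $W$ independently with probability $\phi_i$, and give it an independent uniform sign. For small $\kappa$, Hoeffding's inequality and a union bound give (b). ∎

### B. The Adversary

Choose $A$ by Lemma 4 and answer each query $Q$ with $V(Q)+2\delta$. Let $T$ be the output, and put $z=2c(T)\in[-1,1]$.

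If $z\le0$, take $f=f_++2\delta$. It agrees with all answers by Lemma 4(a). We have $f(T)\le1/4+2\delta$ and $f(A)\ge3/5-\eta$, so $f(T)<\alpha M$.

Suppose now that $z>0$. Apply Lemma 4(b) with $\omega=\min\{z,4/5\}$, and extend the signs by $\sigma_i=c_i$ for $i\notin W$. Define

$$a_i=\big(\sigma_i,\ c_i\mathbf 1_W(i),\ \sigma_ic_i\mathbf 1_W(i)\big),\qquad y(S)=\frac1n\sum_{i\in S}a_i,$$

$$f_0(S)=V(S)+q(y(S)),\qquad f(S)=V(S)+\tilde q(y(S))+2\delta.$$

Then $f_0+\delta\le f\le f_0+3\delta$. We verify four properties.

*1) Consistency:* For every $S$,

$$y_1(S)=c(S)-y_2(S)+\frac1n\sum_{i\in S\cap W}\sigma_i. \tag{15}$$

Lemma 4 therefore gives $\|y(Q)\|=O(\eta)$ for all $Q\in\mathcal C$, including $Q=[n]$. For small $\eta$ we have $\tilde q(y(Q))=0$, so $f$ agrees with all answers.

*2) Submodularity:* Let

$$w_{ij}=(1-\sigma_i\sigma_j)\big(1+c_ic_j\mathbf 1_W(i)\mathbf 1_W(j)\big)\ge0.$$

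Direct expansion gives $a_i^{\mathsf T}(\nabla^2q)a_j=2(1-w_{ij})\le2$. The natural extension of $f$ to $[0,1]^n$ has second derivatives $\big(-2+a_i^{\mathsf T}(\nabla^2\tilde q)a_j\big)/n^2$. These are nonpositive by Lemma 3.

*3) Nonnegativity:* The same expansion gives

$$f_0(S)=\mu(S)+\beta c(S)-\frac1{n^2}\sum_{i,j\in S}w_{ij}.$$

Since $y([n])=O(\eta)$, every row of $w$ has mean $1+O(\eta)$. Define

$$\varphi_{ij}=\frac{\beta(1-\sigma_i\sigma_j)}{1-\omega}\cdot\begin{cases}c_i,&j\notin W,\\-c_j,&j\in W,\ i\notin W,\\0,&i,j\in W.\end{cases}$$

This matrix is antisymmetric. Indeed, when $i,j\notin W$, a nonzero entry forces $c_i=-c_j$, and the other cases are immediate. Also $|\varphi_{ij}|\le w_{ij}$, because $\beta\le1-\omega$.

By Lemma 4(b),

$$\frac1n\sum_{j\notin W}(1-\sigma_i\sigma_j)=1-\omega+O(\eta),\qquad\frac1n\sum_{j\in W}(1-\sigma_i\sigma_j)c_j=O(\eta).$$

Thus row $i$ of $\varphi$ has mean $\beta c_i+O(\eta)$. Using $\sum_{i,j\in S}\varphi_{ij}=0$, we obtain

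$$f_0(S)=\frac1{n^2}\sum_{i\in S,\,j\notin S}(w_{ij}+\varphi_{ij})+O(\eta).$$

Every summand is nonnegative, so $f\ge f_0+\delta\ge0$ for small $\eta$.

*4) Ratio:* We have $T\cap W=A\cap W$. Writing $\mathbf 1_A(i)=(1+c_i)/2$, and using (15) and (13) with $Q=[n]$, we get

$$y(T)=\Big(\frac{z-\omega}2,\ \frac\omega2,\ 0\Big)+O(\eta).$$

Let $S^\star=\{i:\sigma_i=1\}$. Writing $\mathbf 1_{S^\star}(i)=(1+\sigma_i)/2$ gives, up to $O(\eta)$,

$$\mu(S^\star)=\frac12,\qquad c(S^\star)=\frac{1-\omega}2,\qquad y(S^\star)=\Big(\frac12,0,0\Big).$$

Since $\mu(T)(1-\mu(T))\le1/4$, it follows that $4[f_0(T)-\alpha f_0(S^\star)]\le\Gamma+O(\eta)$, where

$$\Gamma=1+2\beta z+z^2-2z\omega-2\alpha(1+\beta-\beta\omega).$$

If $\omega=z$, maximizing the resulting concave quadratic in $z$ gives

$$\Gamma\le1-2\alpha(1+\beta)+\beta^2(1+\alpha)^2=-0.00046784.$$

If $\omega=4/5\le z\le1$, then $\Gamma=1-1.2z+z^2-0.94016<-0.14$.

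In both cases,

$$f(T)-\alpha f(S^\star)\le-10^{-4}+3\delta+O(\eta)<0$$

for small $\eta$. Hence $f(T)<0.452\,M$. ∎
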